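\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{The inverse problem of diffraction in a bounded window and applications to structure factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the inverse problem of diffraction for Delone sets in a bounded window of frequencies. Apart from the central peak, every finite even positive measure on a ball of $\R^d$ is exactly the diffraction, in that ball, of an unweighted Delone set. We also characterize the measures which arise in this way from ergodic Delone processes. In dimension $d\geq2$, every even nonnegative function in $L^p$, $p>1$, is the structure factor in the ball of a mixing Delone process. Without the window the answer is negative: some positive and positive definite measures are not the diffraction of any translation bounded measure.
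\end{abstract}

\section{Introduction}

This article is about the inverse problem of diffraction: which measures are the diffraction of a set of atoms? We answer this question in any bounded window of frequencies, which is the part of a diffraction pattern that an experiment records.

We begin with the basic notions, following \cite{Hof,BG}. We write $|A|$ for Lebesgue measure, $B$ for the open unit ball of $\R^d$, and $\widehat h(\xi)=\int h(x)e^{-2\pi i\xi\cdot x}dx$. Since everything can be rescaled, our window will be $B$.

\begin{definition}
A set $\Lambda\subseteq\R^d$ is \textit{$(r,R)$-Delone} if it is $r$-separated (distinct points are at distance at least $r$) and $R$-dense (it meets every closed ball of radius $R$). A \textit{van Hove sequence} is a sequence $(A_n)$ of compact sets of positive measure such that, for all $s>0$,
\begin{equation*}
\lim_{n\to\infty}\frac{|\partial_sA_n|}{|A_n|}=0,\qquad\text{where }\partial_sA:=\{x;\operatorname{dist}(x,\partial A)\leq s\}.
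\end{equation*}
\end{definition}

\begin{definition}
The \textit{autocorrelation} of a Delone set $\Lambda$ along $(A_n)$ is the vague limit
\begin{equation*}
\gamma=\lim_{n\to\infty}\frac1{|A_n|}\sum_{x,y\in\Lambda\cap A_n}\delta_{x-y},
\end{equation*}
when it exists. In that case $\rho=\gamma(\{0\})$ is the \textit{density} of $\Lambda$, and the Fourier transform $\widehat\gamma$ is its \textit{diffraction}.
\end{definition}

The diffraction is an even, locally finite, positive measure, and $\widehat\gamma\geq\rho^2\delta_0$. The problem of describing these measures goes back to the question of Bombieri and Taylor \cite{BT} on which distributions of matter diffract. Our first result says that, in a bounded window, the obvious restrictions are the only ones.

\begin{theorem}\label{ThmSets}
There is a constant $C=C(d)$ with the following property. Let $\omega$ be a finite even positive measure on $B$, let $\rho\geq C(1+\sqrt{\omega(B)})$, and let $(A_n)$ be a van Hove sequence. Then there is a $(C^{-1}\rho^{-1/d},C\rho^{-1/d})$-Delone set whose autocorrelation $\gamma$ along $(A_n)$ exists, whose density is $\rho$, and which satisfies
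\begin{equation}\label{EqWindow}
\widehat\gamma|_B=\rho^2\delta_0+\omega.
\end{equation}
\end{theorem}

The lower bound on $\rho$ has the best possible order, see Remark \ref{RemSharp}.

\begin{remark}
Lenz and Moody \cite{LM} solved the inverse problem for pure point measures within a class of abstract stationary processes. Their solutions need not be point sets, or even measures; see Terauds \cite{Te} for examples and open questions. In Theorem \ref{ThmSets} the spectral type is arbitrary and all the scatterers have weight $1$.
\end{remark}

The sets in Theorem \ref{ThmSets} are assembled from ever larger grains. One may ask for a statistically homogeneous solution instead, which leads to the following definitions.

\begin{definition}
A \textit{Delone process} is a random $(r,R)$-Delone set $\Lambda$, with $r,R$ fixed, whose law is translation invariant. Its autocorrelation is $\gamma=\E\sum_{x\in\Lambda\cap[0,1)^d}\sum_{y\in\Lambda}\delta_{x-y}$ and its density is $\gamma(\{0\})$. Its diffraction $\widehat\gamma$ satisfies
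\begin{equation}\label{EqSpectral}
\E\Big|\sum_{x\in\Lambda}h(x)\Big|^2=\int|\widehat h|^2d\widehat\gamma\quad\text{for all Schwartz functions }h.
\end{equation}
A \textit{bounded field} is a stationary random continuous function $f:\R^d\to\R$ with mean $0$ and with $\|f\|_\infty:=\operatorname{ess\,sup}|f(0)|<\infty$. Its \textit{spectral measure} is the finite even measure $\omega_f$ given by $\E f(x)f(0)=\int e^{2\pi i\xi\cdot x}d\omega_f(\xi)$.
\end{definition}

Ergodicity and mixing always refer to the action of $\R^d$ by translations, and \textit{isotropic} means that the law is invariant under $O(d)$. By the ergodic theorem, almost every sample of an ergodic Delone process has diffraction $\widehat\gamma$ along centered balls. If the process is mixing, then $\widehat\gamma$ has no atoms (Bragg peaks) outside the origin.

\begin{theorem}\label{ThmErg}
For a finite even positive measure $\omega$ on $B$, the following are equivalent:
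\begin{enumerate}
\item\label{Erg1} For some $\rho>0$ there is an ergodic Delone process of density $\rho$ satisfying \eqref{EqWindow}.
\item\label{Erg2} Such a process exists for all large enough $\rho$.
\item\label{Erg3} There is an ergodic bounded field $f$ with $\omega_f|_B=\omega$.
\end{enumerate}
If $d\geq2$, the same holds with `mixing' in place of `ergodic'.
\end{theorem}

These conditions can fail even when $\omega(\{0\})=0$, see Proposition \ref{PropNoErg}. They do hold in the case of most interest in the physics of disordered media, where $\widehat\gamma=\rho^2\delta_0+\rho S(\xi)d\xi$ in the window and the function $S$ is called the \textit{structure factor}.

\begin{theorem}\label{ThmSF}
Let $1<p\leq\infty$. There is a constant $C=C(d,p)$ such that, for every even function $0\leq S\in L^p(B)$ and every $\rho\geq C(1+\|S\|_p)$, there is an ergodic Delone process of density $\rho$ with
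\begin{equation*}
\widehat\gamma|_B=\rho^2\delta_0+\rho S(\xi)d\xi.
\end{equation*}
If $d\geq2$, the process can be taken to be mixing.
\end{theorem}

No regularity of $S$ is assumed. For instance, $S$ may be $|\xi|^\alpha$ for any $\alpha>-d$, or the indicator function of any symmetric Borel set.

\begin{remark}
Whether a structure factor prescribed near the origin can be realized has been studied numerically, for finite periodic systems, in \cite{UTS,TZS,ZT}. Among rigorous results, Kuna, Lebowitz and Speer \cite{KLS} realize prescribed pair correlations at low density, a regime in which $S$ is close to $1$. Gabrielli, Joyce and Torquato \cite{GJT} obtain structure factors of small order at the origin by matching moments on tiles of equal volume.

Processes with $S=0$ near the origin are called \textit{stealthy}. Examples include lattices, the Fourier quasicrystals of Kurasov and Sarnak \cite{KS}, and the Delone processes which Bj\"orklund \cite{Bj} builds by lattice induction. All these constructions have nonzero eigenvalues, so they are not mixing. The case $f=0$ of Theorem \ref{ThmSampling} below gives stealthy Delone processes which are mixing and isotropic, in every dimension $d\geq2$.
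\end{remark}

The three theorems above rest on an exact sampling theorem, which reproduces phases as well as intensities.

\begin{theorem}[Sampling theorem]\label{ThmSampling}
There are constants $\varepsilon,C>0$, depending only on $d$, with the following property. Let $\rho\geq C$ and let $f$ be a bounded field with $\|f\|_\infty\leq\varepsilon\rho$. Then there is a $(C^{-1}\rho^{-1/d},C\rho^{-1/d})$-Delone process $\Lambda$, jointly stationary with $f$, such that almost surely
\begin{equation}\label{EqSampling}
\sum_{x\in\Lambda}h(x)=\int h(x)(\rho+f(x))dx\quad\text{whenever }\widehat h\in C_c^\infty(B).
\end{equation}
If $f$ is ergodic, then $\Lambda$ is ergodic. If $d\geq2$, then $\Lambda$ is also mixing when $f$ is mixing, and isotropic when $f$ is isotropic.
\end{theorem}

We do not prescribe the diffraction outside the window, and we do not characterize diffraction measures on the whole of $\R^d$. Our last result shows that the global problem has further obstructions, even if arbitrary complex distributions of matter are allowed. Recall that a complex Radon measure $\mu$ is \textit{translation bounded} if $\sup_x|\mu|(x+B)<\infty$. Its autocorrelation is the vague limit of $|A_n|^{-1}\mu|_{A_n}*\widetilde{\mu|_{A_n}}$, where the tilde denotes reflection followed by conjugation.

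\begin{theorem}\label{ThmGlobal}
The measure $\omega=\sum_{j,k\geq1}\frac1{jk}\delta_{(4^j-4^k)e_1}$ is positive, even and translation bounded, and it is the Fourier transform of a positive translation bounded measure. However, it is not the diffraction of any translation bounded complex measure along any van Hove sequence.
\end{theorem}

The article is organized in the following way. In Section \ref{SecApps} we state two auxiliary propositions and deduce Theorems \ref{ThmSets}, \ref{ThmErg} and \ref{ThmSF} from them and from the sampling theorem. Section \ref{SecSampling} contains the proof of the sampling theorem. The two propositions are proved in Sections \ref{SecSingle} and \ref{SecFields}. In Section \ref{SecObs} we prove the negative results.

\section{Some applications of the sampling theorem}\label{SecApps}

From now on $\varphi$ is a fixed real radial Schwartz function such that $\widehat\varphi=1$ on $B$ and $\widehat\varphi=0$ outside $2B$.

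Let $\Lambda$ and $f$ be as in Theorem \ref{ThmSampling}. Taking expectations in \eqref{EqSampling} shows that $\Lambda$ has density $\rho$. Taking second moments and using \eqref{EqSpectral}, we get
\begin{equation*}
\int|\widehat h|^2d\widehat\gamma=\rho^2|\widehat h(0)|^2+\int|\widehat h|^2d\omega_f\quad\text{whenever }\widehat h\in C_c^\infty(B).
\end{equation*}
Therefore
\begin{equation}\label{EqTransfer}
\widehat\gamma|_B=\rho^2\delta_0+\omega_f|_B.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmErg}]
The implication \ref{Erg3}$\implies$\ref{Erg2} follows from Theorem \ref{ThmSampling} and \eqref{EqTransfer}, and \ref{Erg2}$\implies$\ref{Erg1} is trivial. If $\Lambda$ is as in \ref{Erg1}, let $f(y)=\sum_{x\in\Lambda}\varphi(y-x)-\rho$. This is a bounded field, because $\Lambda$ is uniformly separated. It is a factor of $\Lambda$, so it inherits ergodicity or mixing. Its spectral measure is $|\widehat\varphi|^2\widehat\gamma-\rho^2\delta_0$, which equals $\omega$ on $B$.
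\end{proof}

For Theorem \ref{ThmSets} we have to pass from a process, which will not be ergodic, to a single set. The next proposition is a version for Delone sets of the inverse Furstenberg correspondence principle of Rodr\'iguez Mart\'in \cite{RM}, which was obtained independently by Farhangi and Tucker-Drob \cite{FT}.

\begin{prop}\label{PropSingle}
Let $\gamma$ be the autocorrelation of an $(r,R)$-Delone process and let $(A_n)$ be a van Hove sequence. Then some $(r,R')$-Delone set has autocorrelation $\gamma$ along $(A_n)$, where $R'=R+\sqrt d(R+r)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{ThmSets}]
Let $m=\omega(B)$. If $m=0$, let $f=0$. Otherwise consider the classical random plane wave
\begin{equation*}
f(x)=\sqrt{2m}\cos\big(2\pi(\xi\cdot x+\tau)\big),
\end{equation*}
where $\xi$ has law $\omega/m$ and $\tau$ is independent of $\xi$ and uniform in $[0,1)$. Then $\E f(x)f(0)=\int\cos(2\pi\xi\cdot x)d\omega(\xi)$, so $\omega_f=\omega$ because $\omega$ is even. As $\|f\|_\infty\leq\sqrt{2m}$, Theorem \ref{ThmSampling} applies. We conclude by \eqref{EqTransfer} and Proposition \ref{PropSingle}.
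\end{proof}

\begin{remark}\label{RemSharp}
Both terms in the bound on $\rho$ are needed. Take a Schwartz function $\psi\geq0$ with $\psi(0)>0$ and $\widehat\psi\in C_c^\infty(B)$. If \eqref{EqWindow} holds with $\omega=0$, then $\rho\psi(0)\leq\gamma(\psi)=\rho^2\widehat\psi(0)$, so $\rho$ is bounded below. Next, suppose that $\rho\geq1$ and that $\Lambda$ is $C^{-1}\rho^{-1/d}$-separated. Then $\sup_x\sum_{y\in\Lambda}|\varphi*\varphi(x-y)|=O(\rho)$, so $\omega(B)\leq\gamma(\varphi*\varphi)=O(\rho^2)$.
\end{remark}

For Theorem \ref{ThmSF} we need a field which is at once bounded and mixing. A plane wave is not mixing, and a nonzero Gaussian field is not bounded.

\begin{prop}\label{PropField}
Let $1<p\leq\infty$ and let $0\leq S\in L^p(B)$ be even, extended by $0$ outside $B$. Then there is a mixing bounded field $f$ with $\omega_f=S(\xi)d\xi$ and $\|f\|_\infty\leq C(d,p)\sqrt{\|S\|_p}$.
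\end{prop}

\begin{proof}[Proof of Theorem \ref{ThmSF}]
Apply Proposition \ref{PropField} to $\rho S$. The resulting field satisfies $\|f\|_\infty\leq C(d,p)\sqrt{\rho\|S\|_p}$, which is at most $\varepsilon\rho$ when $\rho\geq\varepsilon^{-2}C(d,p)^2\|S\|_p$. Now use Theorem \ref{ThmSampling} and \eqref{EqTransfer}.
\end{proof}

\section{Replacing densities by point sets}\label{SecSampling}

Our aim in this section is to prove Theorem \ref{ThmSampling}. We work at the scale where the density is close to $1$ and the window is a small ball $KB$. First we find a point set which differs from the density by the divergence of a bounded flow. Then we move its points along a slowly varying vector field so as to cancel the error in the window.

Exact formulas with equal weights such as \eqref{EqSampling} have precedents in Logan's click modulation on the line \cite{Lo} and in the spherical designs of Bondarenko, Radchenko and Viazovska \cite{BRV}, who also start from an approximate configuration and move its points. For us it is important that the correction is canonical, since this is what preserves mixing.

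\begin{definition}
Let $w:\R^d\to\R$ be bounded and measurable. An \textit{$(r,R,M)$-approximation} of $w$ is a pair $(\Lambda_0,V)$, where $\Lambda_0$ is an $(r,R)$-Delone set, $V$ is an $\R^d$-valued Radon measure with $|V|(x+B)\leq M$ for all $x$, and
\begin{equation}\label{EqApprox}
\sum_{x\in\Lambda_0}H(x)-\int Hw\,dx=\int\nabla H\cdot dV\quad\text{for all Schwartz functions }H.
\end{equation}
\end{definition}

For $a,b\in\R^d$ we let $\sigma_{a,b}$ be the vector measure $(b-a)\int_0^1\delta_{a+s(b-a)}ds$, so that $\int\nabla H\cdot d\sigma_{a,b}=H(b)-H(a)$. We also fix $\varepsilon=1/(4\|\varphi\|_1)$, and note that $\varepsilon\leq1/4$.

\begin{prop}\label{PropCorrect}
For all $r,R,M>0$ there are $b,K_0>0$ with the following property. Let $0<K\leq K_0$, let $\|w-1\|_\infty\leq\varepsilon$, and let $(\Lambda_0,V)$ be an $(r,R,M)$-approximation of $w$. Then there is an $(r/2,R+b)$-Delone set $\Lambda$ such that
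\begin{equation*}
\sum_{x\in\Lambda}h(x)=\int hw\,dx\quad\text{whenever }\widehat h\in C_c^\infty(KB).
\end{equation*}
The map $(\Lambda_0,V)\mapsto\Lambda$ is measurable and commutes with all isometries of $\R^d$.
\end{prop}

\begin{proof}
In this proof $C$ denotes constants depending only on $d$, and $C'$ denotes constants depending only on $d,r,M$. We assume $K\leq1$.

Let $\mathcal E$ be the Banach space, with the supremum norm, of bounded continuous maps $g:\R^d\to\R^d$ whose Fourier transform is supported in $2K\overline B$. Its elements are smooth with bounded derivatives of all orders, and Bernstein's inequality gives
\begin{equation}\label{EqBernstein}
\|Dg\|_\infty\leq CK\|g\|_\infty.
\end{equation}
Let $\varphi_K(x)=K^d\varphi(Kx)$. For $g\in\mathcal E$ define
\begin{equation*}
W_g=\sum_{x\in\Lambda_0}\sigma_{x,x+g(x)},\qquad\Psi(g)=\varphi_K*(g\,dx-V-W_g).
\end{equation*}
The measure in parentheses is translation bounded, so $\Psi(g)\in\mathcal E$.

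Suppose first that $\Psi(g)=g$, and let $\widehat h\in C_c^\infty(KB)$. Since $\varphi_K$ is even and $\varphi_K*\nabla h=\nabla h$, we have
\begin{equation*}
\int\nabla h\cdot g\,dx=\int\nabla h\cdot\Psi(g)\,dx=\int\nabla h\cdot g\,dx-\int\nabla h\cdot d(V+W_g).
\end{equation*}
So the last integral vanishes, and by \eqref{EqApprox} this means that
\begin{equation}\label{EqExact}
\sum_{x\in\Lambda_0}h(x+g(x))=\int hw\,dx.
\end{equation}

We now find a fixed point. Let $\Phi(x)=K^d(1+K|x|)^{-d-1}$. Whenever $|z|\leq1/K$ we have
\begin{equation}\label{EqKernel}
|\varphi_K(x+z)|\leq C\Phi(x),\qquad|\nabla\varphi_K(x+z)|\leq CK\Phi(x).
\end{equation}
Moreover, for every positive measure $\mu$ and every $y$,
\begin{equation}\label{EqTB}
\int\Phi(y-x)d\mu(x)\leq C\sup_x\mu(x+B).
\end{equation}
In particular $\|\Psi(0)\|_\infty\leq b/2$ for some $b=b(d,M)$. Assume $K\leq1/b$, let $g,g'\in\mathcal E$ have norm at most $b$, and put $u=g-g'$. We have
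\begin{equation*}
\varphi_K*W_g(y)=\sum_{x\in\Lambda_0}g(x)\int_0^1\varphi_K(y-x-sg(x))ds.
\end{equation*}
By \eqref{EqKernel}, for $0\leq s\leq1$,
\begin{multline*}
\big|g(x)\varphi_K(y-x-sg(x))-g'(x)\varphi_K(y-x-sg'(x))-u(x)\varphi_K(y-x)\big|\\
\leq CbK\|u\|_\infty\Phi(y-x).
\end{multline*}
Summing over $x$ and using \eqref{EqTB}, we obtain
\begin{equation}\label{EqEst1}
\Big|\varphi_K*(W_g-W_{g'})(y)-\sum_{x\in\Lambda_0}u(x)\varphi_K(y-x)\Big|\leq C'K\|u\|_\infty.
\end{equation}
Next we apply \eqref{EqApprox} to the coordinates of $H(x)=u(x)\varphi_K(y-x)$. By \eqref{EqBernstein} and \eqref{EqKernel} we have $|DH(x)|\leq CK\|u\|_\infty\Phi(y-x)$. Hence
\begin{equation}\label{EqEst2}
\Big|\sum_{x\in\Lambda_0}u(x)\varphi_K(y-x)-\varphi_K*u(y)\Big|\leq\big(\varepsilon\|\varphi\|_1+C'K\big)\|u\|_\infty.
\end{equation}
Together, \eqref{EqEst1} and \eqref{EqEst2} give $\|\Psi(g)-\Psi(g')\|_\infty\leq(\frac14+C'K)\|g-g'\|_\infty$. So if $K_0$ is small enough, $\Psi$ is $\frac12$-Lipschitz on the closed ball of radius $b$ in $\mathcal E$, and maps this ball into itself. It therefore has the fixed point $g=\lim_n\Psi^n(0)$.

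After decreasing $K_0$, \eqref{EqBernstein} shows that $g$ is $\frac12$-Lipschitz. Thus $x\mapsto x+g(x)$ is injective, and the set $\Lambda=\{x+g(x);x\in\Lambda_0\}$ is $(r/2,R+b)$-Delone. The required identity is \eqref{EqExact}. Finally, each iterate $\Psi^n(0)$ depends measurably on $(\Lambda_0,V)$, and it does so equivariantly because $\varphi$ is radial.
\end{proof}

It remains to construct approximations. A construction based on a grid would destroy mixing, so we use Poisson noise. The difficulty is that every cell must receive an integer number of points. When $d\geq2$, the mass of all the cells can be sent to infinity along a locally finite family of paths, and reducing this flow modulo $1$ makes it bounded. Rounding of flows in dimension at least $2$ plays a similar role in the work of Marks and Unger \cite{MU}.

Let $\Pi=(\Pi_{n,k})_{n\geq0,k\geq1}$ be a family of independent Poisson processes of intensity $1$ in $\R^d$. Each point $p$ carries two independent marks: a uniform label in $[0,1]$ and a uniform orthonormal frame $O_p\in O(d)$. Isometries act on the points and on the frames. The law of $\Pi$ is invariant under isometries and mixing under translations.

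\begin{lemma}\label{LemApprox}
Let $d\geq2$. There are $r,R,M$, depending only on $d$, and a measurable rule commuting with isometries, which for almost every $\Pi$ assigns an $(r,R,M)$-approximation to every continuous $w$ with $\|w-1\|_\infty\leq1/4$.
\end{lemma}

\begin{proof}
Fix $L\geq1$ such that $\frac34|\frac L2B|\geq11^d+1$, and let $\ell_n=2^nL$.

We first build a random net $P_n$ at each scale $\ell_n$. For $k=1,2,\dots$ in turn, add to $P_n$ those points of $\Pi_{n,k}$ which are at distance more than $\ell_n$ from all other points of $\Pi_{n,k}$ and from all points added earlier. The set $P_n$ is $\ell_n$-separated. Almost surely, for every $y\in\mathbb Q^d$ there is some $k$ such that $\Pi_{n,k}$ has exactly one point in $y+2\ell_nB$, and that point lies in $y+\frac12\ell_nB$. Either this point is added, or it is within $\ell_n$ of a point added earlier. Hence $P_n$ is $2\ell_n$-dense. Let $\pi_n(y)$ be the point of $P_n$ nearest to $y$, ties being broken by the labels.

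For $n\geq0$ and $q\in P_n$, let $I_{n,q}$ be the segment from $q$ to $\pi_{n+1}(q)$. Its length is at most $4\ell_n$, so for fixed $s$ its $s$-neighborhood has volume $O(\ell_n)$. The intensity of $P_n$ is $O(\ell_n^{-d})$. By stationarity, the expected number of $q\in P_n$ such that $I_{n,q}$ meets $sB$ is $O(\ell_n^{1-d})$. This is summable in $n$ because $d\geq2$. So, almost surely,
\begin{equation}\label{EqLocFin}
\text{every bounded set meets }I_{n,q}\text{ for only finitely many pairs }(n,q).
\end{equation}
Divide $I_{n,q}$ into $2^{n+2}$ equal pieces and apply $\pi_0$ to their endpoints. We get a walk in $P_0$ from $\pi_0(q)$ to $\pi_0(\pi_{n+1}(q))$, with steps of length at most $5L$.

Now let $w$ be given. For $p\in P_0$ let $C_p=\pi_0^{-1}(p)$, and define
\begin{equation*}
a_0(p)=\int_{C_p}w\,dx,\qquad a_{n+1}(q')=\sum_{q\in P_n,\ \pi_{n+1}(q)=q'}a_n(q)\quad(q'\in P_{n+1}).
\end{equation*}
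For every $n$ and $q\in P_n$, send the amount $a_n(q)$ along the corresponding walk. Let $t(p,p')$ be the total amount sent in a single step from $p$ to $p'$. This is a finite sum by \eqref{EqLocFin}, and it is $0$ unless $|p-p'|\leq5L$. The net amount which leaves $p$ through the walks of levels $0,\dots,n$ telescopes to
\begin{equation*}
a_0(p)-\sum_{q\in P_{n+1},\ \pi_0(q)=p}a_{n+1}(q),
\end{equation*}
and by \eqref{EqLocFin} the last sum is empty for large $n$. Thus $\sum_{p'}(t(p,p')-t(p',p))=a_0(p)$. If $\theta(p,p')\in[0,1)$ denotes the fractional part of $t(p,p')$, it follows that
\begin{equation*}
N(p):=a_0(p)-\sum_{p'}\big(\theta(p,p')-\theta(p',p)\big)
\end{equation*}
is an integer. At most $11^d$ points of $P_0$ lie within $5L$ of $p$, so $|N(p)-a_0(p)|\leq11^d$. As $p+\frac L2B\subseteq C_p\subseteq p+2L\overline B$, we get $1\leq N(p)\leq N_0$ for some $N_0=N_0(d)$.

For each $N\leq N_0$ fix a set $F_N\subseteq\frac L4B$ with $N$ elements. Let $\Gamma_p=p+O_pF_{N(p)}$ and $\Lambda_0=\bigcup_p\Gamma_p$. This set is $3L$-dense and $r$-separated for some $r=r(d)$. Let
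\begin{equation*}
V=\sum_p\int_{C_p}\sigma_{y,p}\,w(y)dy+\sum_{p,p'}\theta(p,p')\sigma_{p,p'}+\sum_p\sum_{x\in\Gamma_p}\sigma_{p,x}.
\end{equation*}
All the segments here have length at most $5L$, and the total weight attached to each $p$ is bounded. So $|V|(x+B)\leq M(d)$. Integrating $\nabla H$ against the three terms gives, respectively,
\begin{equation*}
\sum_pa_0(p)H(p)-\int Hw\,dx,\quad\sum_p(N(p)-a_0(p))H(p),\quad\sum_{x\in\Lambda_0}H(x)-\sum_pN(p)H(p).
\end{equation*}
Adding them we obtain \eqref{EqApprox}. Every step of the construction is measurable and equivariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSampling}]
Let $K=\rho^{-1/d}$ and $w(y)=1+f(Ky)/\rho$, so that $\|w-1\|_\infty\leq\varepsilon$.

If $d\geq2$, take $\Pi$ independent of $w$ and let $(\Lambda_0,V)$ be given by Lemma \ref{LemApprox}. It is a factor of $(w,\Pi)$. Since $\Pi$ is mixing and isotropic, the pair $(w,\Pi)$ is ergodic, mixing or isotropic whenever $f$ is.

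If $d=1$, take $\tau\in\R/\Z$, and let $y\in\R$ act on pairs by
\begin{equation*}
(w,\tau)\mapsto\Big(w(\cdot+y),\ \tau+\int_0^yw\Big).
\end{equation*}
The product of the law of $w$ with Lebesgue measure is invariant. If $f$ is ergodic, almost every ergodic component of this product projects onto the law of $w$, and we use such a component instead. Let $U(x)\in[0,1)$ be the fractional part of $\tau+\int_0^xw$. Put $\Lambda_0=U^{-1}(0)$ and $V=U\,dx$. The gaps of $\Lambda_0$ lie in $[\frac45,\frac43]$, and $U'=w-\sum_{x\in\Lambda_0}\delta_x$ as distributions. So $(\Lambda_0,V)$ is a $(\frac45,1,2)$-approximation of $w$, and it is a factor of $(w,\tau)$.

In both cases, if $\rho\geq K_0^{-d}$, Proposition \ref{PropCorrect} gives a Delone process $\Lambda'$ which is an equivariant function of $(\Lambda_0,V)$. Let $\Lambda=K\Lambda'$. If $\widehat h\in C_c^\infty(B)$, then the Fourier transform of $h(K\,\cdot)$ is supported in $KB$, so
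\begin{equation*}
\sum_{x\in\Lambda}h(x)=\int h(Ky)w(y)dy=\int h(x)(\rho+f(x))dx.\qedhere
\end{equation*}
\end{proof}

\section{From Delone processes to Delone sets}\label{SecSingle}

Here we prove Proposition \ref{PropSingle}. We use the method of \cite[Section 3]{RM}: finite models of the process are placed on tiles whose sizes grow slowly compared with $(A_n)$. Our tiles are dyadic cubes, and we leave a margin in each of them to preserve separation.

\begin{proof}[Proof of Proposition \ref{PropSingle}]
For $\psi\in C_c(\R^d)$ and a finite $r$-separated set $\Gamma$, let $T_\psi(\Gamma)=\sum_{x,y\in\Gamma}\psi(x-y)$. Each point of $\Gamma$ is involved in boundedly many nonzero terms. This has two consequences, with implied constants depending only on $\psi,r,d$:
\begin{enumerate}
\item[(a)] Removing $j$ points from $\Gamma$ changes $T_\psi(\Gamma)$ by $O(j)$.
\item[(b)] If $\Gamma$ is covered by disjoint cubes $Q_i$ with sides $s_i\geq1$, then $T_\psi(\Gamma)=\sum_iT_\psi(\Gamma\cap Q_i)+O(\sum_is_i^{d-1})$.
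\end{enumerate}
Let $\psi_1,\psi_2,\dots\in C_c(\R^d)$ be a sequence which contains, for each integer $s$, a uniformly dense subset of the functions supported in $s\overline B$.

We first construct the finite models. We claim that there are powers of two $L_1<L_2<\cdots$ and $r$-separated sets $\Gamma_k\subseteq[r,L_k-r]^d$ such that every point of $[0,L_k]^d$ is within $R'$ of $\Gamma_k$, and
\begin{equation}\label{EqModel}
\big|L_k^{-d}T_{\psi_j}(\Gamma_k)-\gamma(\psi_j)\big|<1/k\quad\text{for all }j\leq k.
\end{equation}
Let $\Lambda$ be the given process, let $\ell\geq2(R+r)$ be a power of two, and let $\Gamma=\Lambda\cap[r,\ell-r]^d$. Every point of $[0,\ell]^d$ is within $\sqrt d(R+r)$ of $[R+r,\ell-R-r]^d$, and hence within $R'$ of $\Gamma$. By stationarity, $\ell^{-d}\E T_\psi(\Gamma)=\gamma(\psi)+O(1/\ell)$. Now divide $[0,N\ell)^d$ into $N^d$ cubes of side $\ell$, and put in them independent translated copies of $\Gamma$. Their union is $r$-separated thanks to the margins. Choose first $\ell$ and then $N$ to be large powers of two. By (b) and the law of large numbers, the union satisfies \eqref{EqModel} with $L_k=N\ell$ with positive probability. This proves the claim.

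Next we tile $\R^d$. Choose $n_1<n_2<\cdots$ such that
\begin{equation}\label{EqSlow}
|\partial_{\sqrt dL_k}A_n|\leq|A_n|/k\quad\text{for all }n\geq n_k.
\end{equation}
Choose $m_1<m_2<\cdots$ such that $L_{k+1}$ divides $m_k$ and the cube $D_k=[-m_k,m_k)^d$ contains $A_n$ for all $n<n_{k+1}$. Let $D_0=\varnothing$. Then $D_k\setminus D_{k-1}$ is a finite disjoint union of cubes $z+[0,L_k)^d$, which we call tiles of level $k$. In each of them we put the set $z+\Gamma_k$. The union $\Lambda^*$ of all these sets is $(r,R')$-Delone.

If $n_k\leq n<n_{k+1}$, then $A_n$ only meets tiles of level at most $k$. By \eqref{EqSlow}, the tiles which meet $A_n$ without being contained in it have total volume at most $|A_n|/k$. Also $|A_n|\to\infty$, so for each fixed $k_0$ the tiles of level less than $k_0$ have total volume $o(|A_n|)$. By (a) we may discard both kinds of tiles. Applying (b) and \eqref{EqModel} to the remaining ones, we get, for all $k_0\geq j$,
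\begin{equation*}
\limsup_{n\to\infty}\Big|\frac{T_{\psi_j}(\Lambda^*\cap A_n)}{|A_n|}-\gamma(\psi_j)\Big|\leq\frac1{k_0}+O\Big(\frac1{L_{k_0}}\Big).
\end{equation*}
So the left hand side is $0$. By separation, the measures $\psi\mapsto T_\psi(\Lambda^*\cap A_n)/|A_n|$ have uniformly bounded mass on each ball. Therefore they converge vaguely to $\gamma$.
\end{proof}

\section{Bounded fields with prescribed spectral density}\label{SecFields}

In this section we prove Proposition \ref{PropField}. We condition a Gaussian field to be bounded. This can only decrease its spectral density, and at a suitable height it keeps half of the variance. We then repeat the procedure on the part of the spectrum which was lost, in the spirit of the iterated truncation of de Leeuw, Kahane and Katznelson \cite{DKK}.

We need three facts about the standard Gaussian measure $\PP$ on $\R^N$.

\begin{theorem}\label{ThmGauss}\leavevmode
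\begin{enumerate}
\item\label{G1} \textup{(Royen \cite{Ro})} If $A,A'$ are closed, convex and symmetric about $0$, then $\PP(A\cap A')\geq\PP(A)\PP(A')$.
\item\label{G2} \textup{(Brascamp and Lieb \cite{BL})} If $A$ is convex, $\PP(A)>0$ and $F$ is $\lambda$-Lipschitz, then $\operatorname{Var}(F\mid A)\leq\lambda^2$.
\item\label{G3} \textup{(Concentration, see \cite{Le})} If $F$ is $\lambda$-Lipschitz and $u>0$, then $\PP(F\leq\E F-u)\leq e^{-u^2/(2\lambda^2)}$.
\end{enumerate}
\end{theorem}

For $0<m\leq M$ we write $\beta(m,M)=\sqrt{m\log(128M/m)}$. This is an increasing function of $m$.

\begin{lemma}\label{LemHalf}
Let $S$ be even and vanish outside $B$. Suppose that $0\leq S\leq M$ and that $m=\int S$ satisfies $0<m\leq M$. Then there is a mixing bounded field $f$ with $\omega_f=S'(\xi)d\xi$, where
\begin{equation*}
0\leq S'\leq S,\qquad\int S'\geq m/2,\qquad\|f\|_\infty\leq C(d)\beta(m,M).
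\end{equation*}
\end{lemma}

\begin{proof}
Let $n\geq\sqrt d$ be an integer. For $\xi\in\frac1n\Z^d$, let $s_\xi$ be the integral of $S$ over the cube of side $1/n$ centered at $\xi$. Then $s_{-\xi}=s_\xi\leq Mn^{-d}$ and $\sum s_\xi=m$, and $s_\xi=0$ outside $2B$. Consider the $n\Z^d$-periodic stationary Gaussian field
\begin{equation*}
X(x)=\sum_{\xi\in2B\cap\frac1n\Z^d}\sqrt{s_\xi}\,\big(z_\xi\cos(2\pi\xi\cdot x)+z'_\xi\sin(2\pi\xi\cdot x)\big),
\end{equation*}
where $(z,z')$ is a standard Gaussian vector. Its spectral measure is $\sum s_\xi\delta_\xi$. Let $T$ be the linear map $(z,z')\mapsto X\in L^2([0,n)^d)$. The operator $TT^*$ is the periodic convolution with the covariance of $X$, and its eigenvalues are the numbers $n^ds_\xi$. Thus
\begin{equation}\label{EqNormT}
\|T\|\leq\sqrt M.
\end{equation}

We first estimate the probability that $X$ is small. We have $X=\varphi_2*X$, where $\varphi_2(x)=2^d\varphi(2x)$. Let $\Phi(y)=\sup_{x\in[0,1]^d}|\varphi_2(x-y)|$ and $c=\int\Phi$. Then $Y:=\sup_{[0,1]^d}|X|$ is at most $\int\Phi|X|$, and Jensen's inequality gives
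\begin{equation*}
\E\exp\big(Y^2/(4c^2m)\big)\leq\E\exp\big(X(0)^2/(4m)\big)=\sqrt2.
\end{equation*}
Let $\eta=m/(32M)$ and $t=2c\beta(m,M)=2c\sqrt{m\log(4/\eta)}$. By Markov's inequality, $\PP(Y\leq t)\geq1-\eta/2\geq e^{-\eta}$. The event $A=\{\sup_{\R^d}|X|\leq t\}$ is the intersection of $n^d$ translates of the event $\{Y\leq t\}$, all of them closed, convex and symmetric. By Theorem \ref{ThmGauss}(\ref{G1}),
\begin{equation}\label{EqProbA}
\PP(A)\geq e^{-\eta n^d}.
\end{equation}

Let $\nu_n$ be the law of $X$ conditioned on $A$. It is invariant under translations and under $X\mapsto-X$. It is carried by the set of continuous functions bounded by $t$ with spectrum in $2\overline B$. By Bernstein's inequality, this set is compact in the topology of locally uniform convergence. We let $f$ be a field whose law is a weak limit of a subsequence of $(\nu_n)$. It is stationary and has mean $0$, and $\|f\|_\infty\leq t$. Three properties remain to be checked.

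\textit{The spectral measure is at most $S\,d\xi$.} Let $a\in C_c(\R^d)$ be real. Applying Theorem \ref{ThmGauss}(\ref{G1}) to $A$ and the sets $\{|\int aX|\leq u\}$, we see that conditioning on $A$ makes $|\int aX|$ stochastically smaller. So
\begin{equation*}
\E\Big[\Big(\int aX\Big)^2\,\Big|\,A\Big]\leq\sum_\xi s_\xi|\widehat a(\xi)|^2.
\end{equation*}
In the limit, $\int|\widehat a|^2d\omega_f\leq\int|\widehat a|^2S$. Both measures are even, so the same holds for complex $a$. The functions $\widehat a$ are uniformly dense in $C_0(\R^d)$, and hence $\omega_f=S'd\xi$ with $0\leq S'\leq S$.

\textit{Half of the variance remains.} By \eqref{EqNormT}, $F=\|X\|_{L^2([0,n)^d)}$ is a $\sqrt M$-Lipschitz function of $(z,z')$. We have $\E F^2=mn^d$ and $\operatorname{Var}F\leq M$, so $\E F\geq\sqrt{mn^d}-\sqrt M$. By Theorem \ref{ThmGauss}(\ref{G3}) and \eqref{EqProbA},
\begin{equation*}
\PP\Big(F\leq\tfrac57\sqrt{mn^d}-\sqrt M\,\Big|\,A\Big)\leq\exp\Big(\Big(\frac1{32}-\frac2{49}\Big)\frac{mn^d}M\Big),
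\end{equation*}
which tends to $0$. By stationarity, $\E[X(0)^2\mid A]=n^{-d}\E[F^2\mid A]$. It follows that $\int S'=\E f(0)^2\geq\frac{25}{49}m>m/2$.

\textit{The field is mixing.} Let $x_1,\dots,x_k\in\R^d$, let $G:\R^k\to\R$ be $1$-Lipschitz, and write $G_y(X)=G(X(y+x_1),\dots,X(y+x_k))$. For a real $a\in C_c(\R^d)$, let $F_a(X)=\int a(y)G_y(X)dy$. If $n$ exceeds the diameter of the support of $a$, the Cauchy--Schwarz inequality gives, for $n\Z^d$-periodic $X$ and $X'$,
\begin{equation*}
|F_a(X)-F_a(X')|\leq k\|a\|_2\|X-X'\|_{L^2([0,n)^d)}.
\end{equation*}
By \eqref{EqNormT} and Theorem \ref{ThmGauss}(\ref{G2}), the variance of $F_a$ under $\nu_n$ is at most $k^2M\|a\|_2^2$. As $F_a$ is continuous, the same bound holds for $F_a(f)$. This says that the spectral measure $\kappa$ of the field $y\mapsto G_y(f)-\E G_0(f)$ satisfies
\begin{equation*}
\int|\widehat a|^2d\kappa\leq k^2M\int|\widehat a|^2d\xi.
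\end{equation*}
The inequality extends to complex $a$ because $\kappa$ is even, and to all Schwartz functions $a$ by approximation in $L^1\cap L^2$. So $\kappa$ is absolutely continuous. By the Riemann--Lebesgue lemma, the covariance of $G_y(f)$ and $G_0(f)$ tends to $0$ as $y\to\infty$. The multiples of such variables $G_0(f)$ form a dense subspace of the real $L^2$ space of $f$, so $f$ is mixing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropField}]
We use the following observation twice. If $f_0,f_1,\dots$ are independent mixing bounded fields with $\sum\|f_j\|_\infty<\infty$, then $\sum f_j$ is a bounded field with spectral measure $\sum\omega_{f_j}$. It is mixing, being a factor of a product of mixing systems.

Suppose first that $S\leq M$ and $\int S\leq m\leq M$. Let $S_0=S$. Apply Lemma \ref{LemHalf} to $S_j$ to obtain $f_j$ and $S_j'$, and put $S_{j+1}=S_j-S_j'$. We stop if $S_j=0$ almost everywhere. Then $\int S_j\leq2^{-j}m$, so $\sum S_j'=S$. Taking the fields $f_j$ independent, we get a mixing field $f=\sum f_j$ with $\omega_f=S\,d\xi$ and
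\begin{equation}\label{EqBoundedCase}
\|f\|_\infty\leq C(d)\sum_{j\geq0}\beta(2^{-j}m,M)\leq C'(d)\beta(m,M).
\end{equation}

In the general case we may assume that $p<\infty$ and that $\lambda=\|S\|_p>0$. Write $S=\sum_{j\geq0}S^{(j)}$, where $S^{(0)}$ is the restriction of $S$ to $\{S\leq\lambda\}$, and for $j\geq1$, $S^{(j)}$ is its restriction to $\{2^{j-1}\lambda<S\leq2^j\lambda\}$. With $b=\max(|B|,2^{p-1})$ we have
\begin{equation*}
S^{(j)}\leq b\lambda2^j,\qquad\int S^{(j)}\leq b\lambda2^{-j(p-1)}.
\end{equation*}
By \eqref{EqBoundedCase}, $S^{(j)}$ is the spectral density of a mixing field which is bounded by
\begin{equation*}
C'(d)\sqrt{b\lambda2^{-j(p-1)}\log(128\cdot2^{jp})}.
\end{equation*}
Since $p>1$, these bounds add up to at most $C(d,p)\sqrt\lambda$. The sum of independent such fields has the required properties.
\end{proof}

\section{Obstructions}\label{SecObs}

We finish by showing that Theorem \ref{ThmSets} holds neither with ergodic solutions nor without a window. Both proofs use classical facts about lacunary series.

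\begin{prop}\label{PropNoErg}
Let $\xi_1,\xi_2,\dots\in\frac12B$ be linearly independent over $\mathbb Q$. Then $\omega=\sum_kk^{-2}(\delta_{\xi_k}+\delta_{-\xi_k})$ does not satisfy the conditions of Theorem \ref{ThmErg}.
\end{prop}

\begin{proof}
Suppose that $f$ is an ergodic bounded field with $\omega_f|_B=\omega$. Convolve $f$ with a real even Schwartz function whose Fourier transform equals $1$ on $\frac12B$ and is supported in $B$. After doing so we may assume that $\omega_f=\omega$. By the spectral theorem, $f(0)=\sum_kk^{-1}(u_k+\overline{u_k})$ in $L^2$, where $u_k$ is an eigenfunction of norm $1$ and frequency $\xi_k$. Ergodicity gives $|u_k|=1$. Consider the Riesz product
\begin{equation*}
P=\prod_{k\leq N}(1+\operatorname{Re}u_k)\geq0.
\end{equation*}
Eigenfunctions with different frequencies are orthogonal. So the independence of the $\xi_k$ gives $\E P=1$ and $\E f(0)P=\sum_{k\leq N}1/k$. Thus $\|f\|_\infty\geq\sum_{k\leq N}1/k$ for all $N$, a contradiction.
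\end{proof}

For Theorem \ref{ThmGlobal} we use a special case of a theorem of Bonami \cite{Bo} on sums of elements of a lacunary sequence: there is a constant $C$ such that $\|Q\|_4\leq C\|Q\|_2$ for every trigonometric polynomial $Q$ with frequencies in $E=\{4^j-4^k;j,k\geq1\}$. By H\"older's inequality, these polynomials also satisfy
\begin{equation}\label{EqBonami}
\|Q\|_2\leq C^2\|Q\|_1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmGlobal}]
The periodic function $g(x)=\sum_kk^{-1}e^{2\pi i4^kx_1}$ is locally square integrable, and $\omega$ is the Fourier transform of $|g|^2dx$. The atoms of $\omega$ lie in $\Z^d$ and have mass at most $\sum k^{-2}$. This proves the first assertion. Note that $\omega(\R^d)=\infty$.

Suppose that $\omega$ is the diffraction along $(A_n)$ of a translation bounded measure $\mu$. The vague closure of the set of translates of $\mu$ is compact and metrizable. Translate $\mu$ by $-x$, with $x$ uniform in $A_n$, and let $\nu$ be a random measure whose law is a subsequential weak limit of the resulting laws. As usual (see \cite{BaL}), the van Hove property gives
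\begin{equation}\label{EqHull}
\E\Big|\int h\,d\nu\Big|^2=\int|\widehat h|^2d\omega\quad\text{for all }h\in C_c(\R^d).
\end{equation}
Apply \eqref{EqHull} to the functions $h-h(\cdot-z)$ with $z\in\Z^d$, whose Fourier transforms vanish on $\Z^d$. We see that $\nu$ is almost surely $\Z^d$-periodic. So it defines a measure on $\R^d/\Z^d$, whose total variation is at most a constant $M$ depending only on $\mu$.

Let $c_z$, $z\in\Z^d$, be the Fourier coefficients of this measure. Take $\chi\in C_c(\R^d)$ whose integer translates add up to $1$. Then \eqref{EqHull} applied to $\chi(x)e^{-2\pi iz\cdot x}$ gives $\E|c_z|^2=\omega(\{z\})$. In particular, almost surely $c_z=0$ for all $z\notin Ee_1$. Applying \eqref{EqBonami} to the Fej\'er means of $\nu$, we obtain $\sum_z|c_z|^2\leq C^4M^2$ almost surely. Taking expectations gives $\omega(\R^d)<\infty$, a contradiction.
\end{proof}

Theorem \ref{ThmSF} leaves out one endpoint among the absolutely continuous measures.

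\begin{question}
Is every even function $0\leq S\in L^1(B)$ the structure factor in $B$ of an ergodic Delone process?
\end{question}

\begin{thebibliography}{DKK}

\bibitem[BG]{BG} M. Baake and U. Grimm, \textit{Aperiodic Order, Vol. 1: A Mathematical Invitation}, Cambridge University Press, 2013.

\bibitem[BaL]{BaL} M. Baake and D. Lenz, Dynamical systems on translation bounded measures: pure point dynamical and diffraction spectra, \textit{Ergodic Theory Dynam. Systems} 24 (2004), 1867--1893.

\bibitem[Bj]{Bj} M. Bj\"orklund, Stealthy point processes and lattice induction, arXiv:2607.25616, 2026.

\bibitem[BT]{BT} E. Bombieri and J. E. Taylor, Which distributions of matter diffract? An initial investigation, \textit{J. Physique Colloques} 47 (1986), C3, 19--28.

\bibitem[Bo]{Bo} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, \textit{Ann. Inst. Fourier} 20 (1970), 335--402.

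\bibitem[BRV]{BRV} A. Bondarenko, D. Radchenko and M. Viazovska, Optimal asymptotic bounds for spherical designs, \textit{Ann. of Math.} 178 (2013), 443--452.

\bibitem[BL]{BL} H. J. Brascamp and E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, \textit{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem[DKK]{DKK} K. de Leeuw, J.-P. Kahane and Y. Katznelson, Sur les coefficients de Fourier des fonctions continues, \textit{C. R. Acad. Sci. Paris S\'er. A} 285 (1977), 1001--1003.

\bibitem[FT]{FT} S. Farhangi and R. Tucker-Drob, Van der Corput sets in amenable groups and beyond, preprint, 2024.

\bibitem[GJT]{GJT} A. Gabrielli, M. Joyce and S. Torquato, Tilings of space and superhomogeneous point processes, \textit{Phys. Rev. E} 77 (2008), 031125.

\bibitem[Hof]{Hof} A. Hof, On diffraction by aperiodic structures, \textit{Comm. Math. Phys.} 169 (1995), 25--43.

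\bibitem[KLS]{KLS} T. Kuna, J. L. Lebowitz and E. R. Speer, Realizability of point processes, \textit{J. Stat. Phys.} 129 (2007), 417--439.

\bibitem[KS]{KS} P. Kurasov and P. Sarnak, Stable polynomials and crystalline measures, \textit{J. Math. Phys.} 61 (2020), 083501.

\bibitem[Le]{Le} M. Ledoux, \textit{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\bibitem[LM]{LM} D. Lenz and R. V. Moody, Stationary processes and pure point diffraction, \textit{Ergodic Theory Dynam. Systems} 37 (2017), 2597--2642.

\bibitem[Lo]{Lo} B. F. Logan, Click modulation, \textit{AT\&T Bell Labs. Tech. J.} 63 (1984), 401--423.

\bibitem[MU]{MU} A. S. Marks and S. T. Unger, Borel circle squaring, \textit{Ann. of Math.} 186 (2017), 581--605.

\bibitem[RM]{RM} S. Rodr\'iguez Mart\'in, An inverse of Furstenberg's correspondence principle and applications to van der Corput sets, arXiv preprint, 2024.

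\bibitem[Ro]{Ro} T. Royen, A simple proof of the Gaussian correlation conjecture extended to multivariate gamma distributions, \textit{Far East J. Theor. Stat.} 48 (2014), 139--145.

\bibitem[Te]{Te} V. Terauds, The inverse problem of pure point diffraction: examples and open questions, \textit{J. Stat. Phys.} 152 (2013), 954--968.

\bibitem[TZS]{TZS} S. Torquato, G. Zhang and F. H. Stillinger, Ensemble theory for stealthy hyperuniform disordered ground states, \textit{Phys. Rev. X} 5 (2015), 021020.

\bibitem[UTS]{UTS} O. U. Uche, S. Torquato and F. H. Stillinger, Collective coordinate control of density distributions, \textit{Phys. Rev. E} 74 (2006), 031104.

\bibitem[ZT]{ZT} G. Zhang and S. Torquato, Realizable hyperuniform and nonhyperuniform particle configurations with targeted spectral functions via effective pair interactions, \textit{Phys. Rev. E} 101 (2020), 032124.

\end{thebibliography}
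\end{document}
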